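# When do two hierarchically hyperbolic structures have the same boundary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Behrstock and Russell proved that the boundary of a hierarchically hyperbolic group is unchanged by maximization. We give a criterion for the identity to extend to a homeomorphism between the boundaries of two arbitrary structures. It contains their theorem, and it is necessary as well as sufficient for structures with cobounded product regions. We also construct one group with continuum many pairwise non-homeomorphic boundaries. This answers a question of Durham, Hagen and Sisto in the negative.

## 1. Introduction

Durham, Hagen and Sisto [DHS] attached a boundary ∂(G,𝔖) to a hierarchically hyperbolic group (HHG) (G,𝔖). They asked whether its homeomorphism type depends on 𝔖, and whether the identity of G always extends to a homeomorphism of boundaries [DHS, Question 1].

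**Previous results.** The identity extends when G is hyperbolic, and when the structures are related by a suitable hieromorphism [DHS, Theorems 4.3 and 5.6]. The strongest general result I know is due to Abbott, Behrstock and Russell [ABR, Theorem 4.1]. It says that if 𝔗 is the maximization of 𝔖, then the identity extends to a homeomorphism which is also a simplicial isomorphism.

Later work relates features of the boundary to properties of the group, namely relative hyperbolicity [ABR2] and one-endedness [T]. Mangioni [M1, M2] used quasimorphisms to produce continuum many coarse medians on many HHGs. I know of no earlier characterization of when the identity extends, and of no earlier group with two non-homeomorphic HHS boundaries.

**Definitions.** A *structure* on G means a G–HHS structure in the sense of [ABR, Definition 3.3]. Every HHG structure is one.

- A *family* is a set of pairwise orthogonal unbounded domains.
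- A *product domain* is an unbounded domain orthogonal to another unbounded domain.
- A *line* is a domain U with 𝒞U quasi-isometric to ℝ. For each line fix b_U: G → ℝ with b_U(1) = 0 and d_U(x,y) = |b_U(x) − b_U(y)| + O(1), with uniform error.

Partition the product domains into *blocks*. Each non-line is a block by itself. Two lines are in the same block if they belong to exactly the same maximal families. A block α of lines is called *flat*, and we put π_α = (b_U)_{U∈α}: G → ℝ^α. For a non-flat block α = {U}, put π_α = π_U.

Blocks α and α′, possibly of different structures, are *similar* in either of these cases:

- α = {U} and α′ = {U′} are non-flat, and d_{U′} − λd_U is bounded on G × G for some λ > 0;
- both are flat, and π_{α′} − Mπ_α is bounded on G for some linear isomorphism M.

Let P_U(R) be the set of x ∈ G with d_W(x, ρ^U_W) ≤ R whenever W ⋔ U or U is properly nested in W. A structure has *cobounded product regions* if Stab(U) has finitely many orbits on P_U(R), for every product domain U and every R. This is a common hypothesis (see e.g. [BGGH]). It holds for the standard structures on mapping class groups and right-angled Artin groups.

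**Theorem A.** *Let 𝔖 and 𝔗 be structures on G, and consider the following statements.*

1. *The identity extends to a homeomorphism G ∪ ∂(G,𝔖) → G ∪ ∂(G,𝔗).*
2. *Every block of either structure is similar to a block of the other.*

*Then (2) implies (1). If both structures have cobounded product regions, then (1) and (2) are equivalent.*

The extension is automatically G–equivariant. Maximization leaves the product domains and their projections unchanged, so Theorem A contains [ABR, Theorem 4.1]; our proof does not use that theorem. Theorem A also covers extensions that are not simplicial, such as those coming from a change of basis in a flat block. The implication (1) ⇒ (2) says that the boundary remembers the metric of every non-flat block, up to scale and bounded error. I make no claim about that implication without cobounded product regions.

**Theorem B.** *There is a torsion-free, one-ended group with 2^{ℵ₀} HHG structures whose boundaries are compact, metrizable and pairwise non-homeomorphic. All these structures have cobounded product regions.*

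There are only 2^{ℵ₀} compact metrizable spaces up to homeomorphism, so this count is the largest possible. For CAT(0) boundaries, analogous phenomena are due to Croke–Kleiner [CK] and Wilson [W]. Our construction is different. It twists a central direction, an idea found in [BR, M1, M2].

## 2. Preliminaries

In a structure there are finitely many orbits of unbounded domains, and the other spaces 𝒞U have uniformly bounded diameter. Projections are coarsely onto. After a bounded change, they are single-valued and satisfy π_{gU}(gx) = gπ_U(x). We treat uniformly bounded sets such as ρ^U_V as points. A *ray* in a δ–hyperbolic space is a (1,20δ)–quasigeodesic ray.

We use the following description of product regions [BHS, Theorem 3.1 and §5].

**Realization.** *Given a family 𝒰 and elements y_U ∈ G for U ∈ 𝒰, there is x ∈ G such that, up to uniform error:*

- *π_W(x) = π_W(y_U) if W ⊑ U ∈ 𝒰;*
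- *π_W(x) = ρ^U_W if U ∈ 𝒰 is transverse to W or properly nested in W;*
- *π_W(x) = π_W(1) if W is orthogonal to all of 𝒰.*

### The boundary

A boundary point is a formal sum p = Σ a_U(p) p_U over a nonempty family supp p. Here p_U ∈ ∂𝒞U, and the weights a_U(p) are positive and sum to 1. We put a_U(p) = 0 for U ∉ supp p, and π_U(p) = p_U for U ∈ supp p.

A domain W is *visible* from q if some Q ∈ supp q is neither equal nor orthogonal to W. The boundary projection π_W(q) ∈ 𝒞W is then coarsely defined. If W is properly nested in Q, it is the image under ρ^Q_W of a far tail of a ray to q_Q. Otherwise it is ρ^Q_W. Write |z|_W = d_W(π_W(1), π_W(z)).

We call q *remote* from p if every domain of supp p is visible from q. (In [ABR] the non-orthogonality clause is printed with p and q exchanged. The version above is what is needed for the projections in their condition (R1) to exist. Imposing the printed clause as well changes none of our arguments.)

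We use the basic sets of [DHS, §2] and [ABR, §3.2] in sequential form. Split a sequence (z_n) into its terms in G, its terms remote from p, and the rest. It eventually enters every basic set at p, written z_n → p, exactly when each of these subsequences, if infinite, satisfies the corresponding condition below.

**(I)** There are t_n → ∞ such that π_U(z_n) → p_U and |z_n|_U/t_n → a_U(p) for U ∈ supp p, and sup_T |z_n|_T/t_n → 0. Here T ranges over the unbounded domains orthogonal to all of supp p.

**(R)** The same holds with T restricted to domains visible from z_n. In addition, Σ_{T ⊥ supp p} a_T(z_n) → 0.

**(N)** For U ∈ supp p, we have a_U(z_n) → a_U(p) and π_U(z_n) → p_U.

The group G is discrete, and a set is closed if it is closed under these limits. Changing the basepoint does not affect the conditions, so G preserves convergence.

Given q, apply Realization to elements y_{U,n} lying at distance a_U(q)n + O(1) along rays to q_U. This gives a *good sequence* x_n → q in G. For each W visible from q, the point π_W(x_n) is eventually uniformly close to π_W(q). For each W orthogonal to supp q, it stays bounded.

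**Lemma 2.1.** *There is a uniform K with the following property. Suppose x_n ∈ G and π_Q(x_n) → ξ ∈ ∂𝒞Q. Let W be visible from ξ, and put c = π_W(ξ). Then*

(∗) *for every y ∈ 𝒞W, we have (y | π_W(x_n))_c ≤ K for all large n.*

*Consequently:*

(a) *π_W(x_n) does not converge to a point of ∂𝒞W;*

(b) *any point c′ satisfying (∗) with constant K′ is within K + K′ of c;*

(c) *if W is a line, then π_W(x_n) is eventually uniformly close to c.*

*Proof.* If W ⋔ Q or W ⊑ Q, consistency and bounded geodesic image put π_W(x_n) uniformly close to c for large n. If Q ⊑ W, choose u ∈ G with π_W(u) close to y. Since d_Q(u,x_n) → ∞, a geodesic from π_W(u) to π_W(x_n) eventually passes uniformly close to ρ^Q_W = c. This proves (∗).

For (a), take y = π_W(x_m) with m large. For (b), use the identity (c′|z)_c + (c|z)_{c′} = d(c,c′). For (c), apply (∗) to two points far out on opposite sides of c. ∎

**Lemma 2.2.** *Limits are unique.*

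*Proof.* Suppose z_n → p and z_n → q. Approximate boundary terms by good sequences. Lemma 2.1(a) then shows that supp p ∪ supp q is a family. Also p_U = q_U on common domains.

Pass to a subsequence on which each convergence is of a single kind. Suppose the convergence to p is of kind (N). A domain U ∈ supp p then carries weight of z_n bounded away from zero, and U either lies in supp q or is orthogonal to it. This excludes (R) for q. So both convergences are of kind (N), and the weights agree.

If neither is of kind (N), both weight vectors are the limit of the normalized vectors (|z_n|_U), indexed by U ∈ supp p ∪ supp q. ∎

It follows that the topologically convergent sequences are exactly those described above. Indeed, if z_n → p fails, some subsequence avoids a basic set at p. Refine it so that it either converges or has no convergent subsequence. Its terms, together with its limit if there is one, form a closed set missing p.

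Thus a bijection is a homeomorphism exactly when it preserves convergence in both directions. Any continuous extension of the identity of G is equivariant.

### Rank-one points

Call p *rank-one* if its support is a single non-product domain W. In this case z_n → p just means π_W(z_n) → p.

**Lemma 2.3.** *For any two structures on G, there is a bijection Φ₀ between their rank-one points such that, for x_n ∈ G, we have x_n → p if and only if x_n → Φ₀(p).*

*Proof.* Let Ĝ be the top-level hyperbolic space of the maximization of 𝔖. It has an HHS structure whose unbounded domains are the unbounded non-product domains of 𝔖, with the same projections [ABR, Proposition 4.6]. For a hyperbolic HHS, the identity extends to a homeomorphism between the Gromov and HHS bordifications [DHS, Theorem 4.3]. So the rank-one points are identified with ∂Ĝ, compatibly with convergence of sequences in G.

The action on Ĝ is the largest acylindrical action of G. Hence Ĝ is independent of 𝔖 up to equivariant quasi-isometry ([ABD, Theorem 5.1]; see also [ABR, Theorem 5.5]). ∎

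**Remark 2.4.** In [ABR], continuity of the inverse is deduced from compactness [DHS, Theorem 3.4]. We avoid this, because compactness can fail for the basic sets as defined in [ABR].

For example, give F(a,b) its structure relative to ⟨a⟩, and take the product structure on F(a,b) × ℤ. Let ζ be an end of ℤ, and let η_n be ends of distinct cosets of ⟨a⟩. No subsequence of ½ζ + ½η_n satisfies (N) or (R), for any p.

Theorem A does not use compactness, and in Theorem B we prove it directly.

## 3. Similar blocks give the same boundary

We prove (2) ⇒ (1).

**Matching the blocks.** Two distinct unbounded domains are orthogonal exactly when they lie in a common maximal family. So for distinct blocks α and β, either all pairs in α × β are orthogonal, or none is. In the first case we call the blocks orthogonal.

Blocks are orthogonal exactly when (π_α, π_β) is coarsely onto the product of their targets. One direction is Realization. The other follows from consistency for transverse domains, and from bounded geodesic image for nested ones. Hence similarity preserves orthogonality.

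Distinct blocks of one structure are never similar. For non-flat blocks {U} and {V}, we may assume V is not nested in U. Realization then gives a set on which π_U is unbounded and π_V is bounded. For flat blocks, use a good sequence converging to an end of one line.

So (2) gives a unique bijection α ↦ α′ between similar blocks, and it preserves orthogonality. By uniqueness it is equivariant. There are finitely many orbits of blocks, so the additive errors, the numbers λ^{±1} and the norms of M^{±1} are uniformly bounded.

**The map.** For flat α, let V_α = ℝ^α with the ℓ¹ norm. For non-flat α = {U}, let V_α be the cone of formal multiples tξ, where t ≥ 0 and ξ ∈ ∂𝒞U, with ‖tξ‖ = t.

A boundary point that is not rank-one is the same as a tuple (v_α)_{α∈A}, up to a common positive scalar. Here A is a nonempty set of pairwise orthogonal blocks, and 0 ≠ v_α ∈ V_α. In a flat block, the signs of the coordinates record the ends of the lines.

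Similarity gives homeomorphisms f_α: V_α → V_{α′}. In the flat case f_α = M. In the non-flat case f_α(tξ) = λtξ′, where ξ ↦ ξ′ is the boundary map of the quasi-isometry π_U(x) ↦ π_{U′}(x). These maps commute with scaling and distort norms by a uniformly bounded factor.

Define a bijection Φ to be the identity on G, Φ₀ on rank-one points, and (v_α) ↦ (f_α v_α) elsewhere. By symmetry, it suffices to show that z_n → p implies Φz_n → Φp.

**Case 1: p = (v_α)_{α∈A} is not rank-one.** The unbounded domains orthogonal to supp p are the unused lines of blocks in A, together with the members of blocks orthogonal to A. Write |z|_β = Σ_{U∈β} |z|_U. Then (I) says that, for some t_n → ∞,

π_α(z_n)/t_n → v_α for α ∈ A, and sup_{β⊥A} |z_n|_β/t_n → 0. (3.1)

For non-flat α = {U} and v_α = tξ, the first condition means π_U(z_n) → ξ and |z_n|_U/t_n → t.

The similarities are uniform, so they preserve (3.1). Together with Lemma 2.3, this gives:

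for x_n ∈ G and every boundary point q, x_n → q if and only if x_n → Φq. (3.2)

Condition (N) says that, after rescaling z_n, its components in A converge to the v_α and the total norm of its other components tends to 0. This is also preserved.

Now consider (R). Every block is visible from a rank-one point. From any other point q, a block is visible exactly when it is distinct from, and not orthogonal to, some block of q. Hence Φ preserves visibility of blocks and remoteness from p. It also preserves the weight condition in (R).

Suppose α is visible from q, and choose x_n → q in G. By (3.2), x_n → Φq. Apply Lemma 2.1 in both structures, using (b) if α is non-flat and (c) if it is flat. It shows that the similarity carries π_α(q) uniformly close to π_{α′}(Φq). So (3.1), restricted to visible blocks, is preserved for remote sequences too.

**Case 2: p ∈ ∂𝒞W is rank-one.** Say Φp ∈ ∂𝒞W′. By (3.2), we may assume the z_n are boundary points. Let (x_{n,m})_m be a good sequence for Φz_n in 𝔗. By (3.2), it converges to z_n in 𝔖.

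If z_n ∈ ∂𝒞W, then π_W(x_{n,m}) → z_n as m → ∞. Otherwise, by (∗), a geodesic from π_W(1) to π_W(x_{n,m}) passes uniformly close to π_W(z_n) for large m.

So if m(n) grows fast enough, then x_{n,m(n)} → p. By (3.2), π_{W′}(x_{n,m(n)}) → Φp. The sequences are good in 𝔗, so for fast enough m(n) this gives π_{W′}(Φz_n) → Φp. ∎

If 𝔗 is the maximization of 𝔖, every f_α is the identity, so Φ is also a simplicial isomorphism. This recovers the full statement of [ABR, Theorem 4.1].

## 4. The boundary determines the blocks

### Two lemmas on actions

A cobounded action on an unbounded hyperbolic space is of one of three kinds (see [ABO, §4]):

- the space is a quasi-line;
- the action is *focal*, meaning that the boundary is infinite, there is a loxodromic element, and some boundary point is fixed;
- the action is of *general type*, meaning that there are independent loxodromic elements.

**Lemma 4.1.** *Assume cobounded product regions. Let 𝒰 be a family of product domains, and let H have finite index in ⋂_{U∈𝒰} Stab(U). Then H acts coboundedly on ∏_{U∈𝒰} 𝒞U, and its action on each non-line is of general type.*

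*Proof.* Each P_U(R) is a finite union of right cosets of Stab(U). Hence H has finitely many orbits on ⋂_U P_U(R). Realization now gives coboundedness.

Fix U ∈ 𝒰, put o = π_U(1), and let

A = {h ∈ H : |h|_W ≤ R for all W not nested in U}.

This set is closed under inversion. For large R, Realization and the previous paragraph show that every y ∈ G has some h ∈ A with d_W(h,y) ≤ R for all W ⊑ U.

Suppose the action on 𝒞U is focal, with fixed point ξ.

First suppose that an unbounded domain V is properly nested in U. Choose h_n ∈ A with d_U(h_n, ρ^V_U) bounded and |h_n|_V → ∞. Put V_n = h_n^{-1}V. Since h_n fixes ξ, we have |ξ|_{V_n} → ∞. The points ρ^{V_n}_U stay in a bounded set. So bounded geodesic image gives a single y ∈ G with π_{V_n}(y) uniformly close to π_{V_n}(ξ) for all n. Then |y|_{V_n} → ∞, which is impossible because projections are uniformly coarsely Lipschitz.

So all domains properly nested in U are uniformly bounded. By the uniqueness axiom, the number of h ∈ A with ho in a given r–ball is at most some N(r).

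Applying powers of a loxodromic element, we find r₀ such that arbitrarily many points η_j ∈ ∂𝒞U satisfy (η_j|ξ)_o ≤ r₀. Choose h_j ∈ A with h_j o close to the point at distance n on a ray from o to η_j. For large n, the h_j are distinct.

A ray from h_j o to ξ passes near o at time n. Since h_j fixes ξ, all the points h_j^{-1}o lie within some r of the time-n point of a ray from o to ξ. Here r depends neither on n nor on the number of points η_j. Taking more than N(r) points gives a contradiction. ∎

The next lemma is standard. Part (b) follows an idea of Abels–Margulis–Soifer [AMS].

**Lemma 4.2.** *Let a countable group H have cobounded general type actions on hyperbolic spaces Y₁,…,Y_s. Let o_i be basepoints and τ_i the stable translation lengths. Call an element regular if it is loxodromic on every Y_i.*

(a) *Regular elements exist. Given finite sets E_i ⊂ ∂Y_i, some k ∈ H satisfies kE_i ∩ E_i = ∅ for all i.*

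(b) *There is a finite set E ⊂ H such that every h ∈ H has a regular h\* ∈ hE with τ_i(h\*) = d(o_i,ho_i) + O(1) for all i.*

(c) *Suppose h and k are regular and have no common fixed point in any ∂Y_i. For large m and n, the element h^m k^n is regular, and τ_i(h^m k^n) = mτ_i(h) + nτ_i(k) + O(1).*

(d) *If H acts coboundedly on ∏Y_i, then every orbit in ∏∂Y_i is dense.*

*Proof.* (a) Replace the Y_i by Cayley graphs of H, which are separable. Take a finitely supported random walk that is non-elementary on each of them. On each it is loxodromic with probability tending to 1 [MT, Theorem 1.4], so regular elements exist. All orbits in ⊔∂Y_i are infinite, so the second assertion is Neumann's separation lemma.

For (b) and (c) we use the usual local-to-global estimate. Suppose (u^{-1}o|vo)_o and (v^{-1}o|uo)_o are at most R, and u and v move o sufficiently far in terms of R and δ. Then uv is loxodromic, with translation length d(o,uo) + d(o,vo) + O_{R,δ}(1). This gives (c).

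(b) By (a), choose 2s+1 regular elements with pairwise disjoint fixed sets in each factor. Let f₁,…,f_{2s+1} be high powers of them. The Gromov products between distinct points f_j^{±1}o_i are at most some R independent of the powers. Thus any point of Y_i has Gromov product greater than R + δ with at most one of them.

Choose j with (h^{-1}o_i|f_j o_i) ≤ R + δ for all i. Then u = hf_j moves every o_i far. Next choose l such that (u^{-1}o_i|f_l o_i) and (f_l^{-1}o_i|uo_i) are at most R + δ for all i. Take h\* = hf_j f_l.

(d) Given ξ and η, choose h_n with h_n o_i → ξ_i for all i. By (a), η has s+1 translates that differ pairwise in every coordinate. For each n, one of them, say η^n, has (h_n^{-1}o_i|η^n_i) bounded independently of n, for all i. Then h_nη^n → ξ. ∎

### Setup

Assume that both structures have cobounded product regions, and that a homeomorphism Φ extends the identity.

Let 𝒰 be a maximal family of 𝔖 with at least two members. Say it has e lines, and non-lines U₁,…,U_m. Let H be a finite-index subgroup of its stabilizer that fixes each member and both ends of each line. We may shrink H by finite index at any time. Put

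𝔞 = ℝ^e × [0,∞)^m, Δ = {a ∈ 𝔞 : ‖a‖₁ = 1}, B = ∏_{i=1}^m ∂𝒞U_i.

Write [v] = v/‖v‖₁. Call a vector *generic* if none of its coordinates is zero.

For any family 𝒲, let J_𝒲 be the set of boundary points supported in 𝒲. Convergence within J_𝒲 is always of kind (N). There is a natural continuous surjection B × Δ → J_𝒰, written (ξ,a) ↦ ⟨ξ,a⟩. We call a the *type* of ⟨ξ,a⟩. The group H preserves types, and it acts minimally on B by Lemmas 4.1 and 4.2(d).

For x ∈ G and h ∈ H, define

μ(x) = ((b_U(x))_{U a line of 𝒰}, |x|_{U₁},…,|x|_{U_m}), τ(h) = lim μ(h^n)/n.

The functions b_U are quasimorphisms on H. The set μ(H) is coarsely dense in 𝔞, and τ(h\*) = μ(h) + O(1). So the directions [τ(h)] of regular elements with τ(h) generic are dense in Δ.

If x_n → ⟨ξ,a⟩, then ‖μ(x_n)‖ → ∞ and [μ(x_n)] → a. For generic a, maximality of 𝒰 gives a converse: these two conditions and π_{U_i}(x_n) → ξ_i imply x_n → ⟨ξ,a⟩. In particular, every point of generic type is a limit of elements of H. Also, writing h⁺ ∈ B for the tuple of attracting points,

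h^n → ⟨h⁺,[τ(h)]⟩ if h is regular and τ(h) is generic. (4.1)

### Step 1: Φ(J_𝒰) = J_{𝒰′} for a maximal family 𝒰′ of 𝔗

Fix a regular g ∈ H, and put r_a = Φ⟨g⁺,a⟩. Each r_a is fixed by g. Supports have bounded size, so after passing to a power, g fixes every domain in every supp r_a.

Let B\* = {ξ : ξ_i ≠ g_i⁻ for all i}, which is open and dense in B. For ξ ∈ B\* and q = Φ⟨ξ,a⟩, we have g^n q → r_a. Since g fixes r_a, either all the terms g^n q are remote from r_a, or none is.

If none is, note that their weights on supp r_a do not depend on n. Condition (N) then forces supp q = supp r_a.

Suppose all are remote. For W ∈ supp r_a, the point π_W(g^n q) stays at bounded distance from π_W(g^n). By (R), π_W(g^n) → (r_a)_W, and the ratios of the weights of r_a are the limits of the ratios of the numbers |g^n|_W. Thus r_a is determined by g and its support. By Lemma 2.1(a), the domains in which g^n converges to a boundary point form a family, which is finite. So the remote case occurs for only finitely many a.

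Let Δ\* be the set of generic types other than these finitely many. It is open and dense in Δ, because |𝒰| ≥ 2. For a ∈ Δ\* and ξ ∈ B\*, the support of Φ⟨ξ,a⟩ is 𝒲_a := supp r_a.

For each h ∈ H the set B\* ∩ h^{-1}B\* is nonempty, so 𝒲_a is H–invariant. By minimality, supp Φ⟨ξ,a⟩ = 𝒲_a for every ξ ∈ B.

Put 𝒲 = ⋃_{a∈Δ\*} 𝒲_a. Each W ∈ 𝒲 has a finite H–orbit. Moreover π_W(H) is unbounded, since points of generic type are limits of elements of H.

Suppose V,W ∈ 𝒲 were distinct and not orthogonal. After possibly exchanging them, ρ^V_W is defined, and it is coarsely fixed by a finite-index subgroup of H. This would make π_W(H) bounded. So 𝒲 is a family. Shrink H to fix each of its members.

For W ∈ 𝒲, the set Δ_W = {a ∈ Δ\* : W ∈ 𝒲_a} is nonempty, and it is open by (N). We claim:

for each ξ ∈ B, the map a ↦ π_W(Φ⟨ξ,a⟩) takes at most two values on Δ_W. (4.2)

Choose a regular h with [τ(h)] ∈ Δ_W. By (4.1), h has unbounded orbits in 𝒞W, so it fixes at most two points of ∂𝒞W. It fixes every Φ⟨h⁺,a⟩, so (4.2) holds for ξ = h⁺. It therefore holds on the dense set Hh⁺. Taking three distinct values is an open condition on ξ, so the claim follows.

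By (4.2), for fixed ξ the set Φ⟨ξ,Δ\*⟩ lies in a finite union of closed simplices of J_𝒲. Such a union is sequentially compact. By density of Δ\* and uniqueness of limits, it contains Φ⟨ξ,Δ⟩. Hence Φ(J_𝒰) ⊂ J_𝒲. Since Δ is infinite, we also get |𝒲| ≥ 2.

Extend 𝒲 to a maximal family 𝒰′. By symmetry, Φ^{-1}(J_{𝒰′}) ⊂ J_{𝒰″} for some family 𝒰″ of 𝔖. Then 𝒰 ⊂ 𝒰″, so 𝒰 = 𝒰″ and Φ(J_𝒰) = J_{𝒰′}.

We obtain an equivariant bijection 𝒰 ↦ 𝒰′ between maximal families of size at least two. Choose H suitable for both 𝒰 and 𝒰′, and use primes for the objects attached to 𝒰′.

The type of Φ⟨ξ,a⟩ is continuous and H–invariant in ξ. By minimality it depends only on a, and we call it ψ(a). Applying the same argument to Φ^{-1} shows that ψ: Δ → Δ′ is a homeomorphism.

### Step 2: μ and μ′ are bounded on the same subsets of G

Suppose μ(x_n) is bounded and ‖μ′(x_n)‖ → ∞. Pass to a subsequence with [μ′(x_n)] → a′.

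Let a be any generic type, and choose h_n ∈ H converging to a point p of type a. By repeating terms, arrange that ‖μ′(h_n)‖ = o(‖μ′(x_n)‖).

In every domain of 𝒰, the elements h_n x_n and h_n have boundedly close projections. So h_n x_n → p, and hence [μ′(h_n x_n)] → ψ(a). On the other hand,

‖μ′(h_n x_n) − μ′(x_n)‖ ≤ ‖μ′(h_n)‖ + O(1).

Thus ψ(a) = a′ for every generic a, which contradicts injectivity of ψ. The other direction is symmetric.

By coboundedness, each h ∈ H is a product of O(‖μ(h)‖ + 1) elements on which μ is uniformly bounded. The same holds for μ′. So there is C with

C^{-1}‖τ(h)‖ ≤ ‖τ′(h)‖ ≤ C‖τ(h)‖ for all h ∈ H. (4.3)

### Step 3: μ′ is a linear function of μ, up to bounded error

We use an analogue of Benoist's limit cone [Be]. From now on, "regular" refers to the non-lines of both 𝒰 and 𝒰′. Let Λ ⊂ 𝔞 × 𝔞′ be the closure of

{t(τ(h),τ′(h)) : t ≥ 0, h regular}.

It has the following properties.

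- Λ is a convex cone. Indeed, conjugation in H preserves τ and τ′. So by Lemma 4.2(a), we can apply Lemma 4.2(c) to any two regular elements. In the line coordinates, the same estimate is the quasimorphism property.
- Every pair (μ(h),μ′(h)) is uniformly close to Λ, by Lemma 4.2(b).
- Λ projects onto both 𝔞 and 𝔞′, by the previous property, coboundedness and (4.3).
- If (v,v′) ∈ Λ and v is generic, then v′ ≠ 0 and [v′] = ψ[v]. This follows from (4.1), (4.3) and continuity.

Suppose (v,v′) and (v,v″) lie in Λ. Take any (w,w′) ∈ Λ with v + w generic. Both v′ + w′ and v″ + w′ are multiples of ψ[v+w], so v′ − v″ is too. As w varies, ψ[v+w] takes infinitely many values. Hence v′ = v″.

By symmetry, Λ is the graph of an additive, positively homogeneous bijection 𝔞 → 𝔞′. This extends to a linear isomorphism L, and μ′ = Lμ + O(1) on H.

Replacing h by h^{-1} negates the line coordinates of τ and τ′ and fixes the others. So L = M ⊕ D, where M acts on the line coordinates and D maps one closed orthant onto another. Therefore D is a permutation matrix times a positive diagonal matrix.

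Every x ∈ G can be written hx₀ with h ∈ H and μ(x₀) uniformly bounded. By Step 2, x and h have uniformly close projections in all domains of 𝒰 and 𝒰′. After reindexing, we obtain the following on all of G:

d_{U′_i} = λ_i d_{U_i} + O(1), b_W = Σ_U M_{WU} b_U + O(1). (4.4)

Here W ranges over the lines of 𝒰′ and U over the lines of 𝒰. This proves (2) for non-flat blocks.

### Step 4: flat blocks

The functions b_U, for U ranging over all lines of 𝔖, are linearly independent modulo bounded functions. To see this, take a finite combination Σ c_U b_U with nonzero coefficients. Choose a maximal pairwise orthogonal subset of its lines, and a sequence along which c_U b_U → +∞ for each U in that subset. The other terms stay bounded by Lemma 2.1(c). So the combination is unbounded.

Hence the expression for b_W in (4.4) does not depend on the maximal family containing W. We claim that if M_{WU} ≠ 0, then for every maximal family 𝒱 of size at least two,

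U ∈ 𝒱 if and only if W ∈ 𝒱′.

If W ∈ 𝒱′, uniqueness of the expression gives U ∈ 𝒱.

Conversely, suppose U ∈ 𝒱. Choose x_n converging to a boundary point in each non-line of 𝒱, with b_V(x_n) = nv_V + O(1) for the lines V ∈ 𝒱, where all v_V ≠ 0. By maximality and Lemma 2.1(c), the coordinate of each line outside 𝒱 stays bounded.

For v outside finitely many hyperplanes, (4.4) shows that x_n converges to a boundary point in 𝒞W and in every domain of 𝒱′. By Lemma 2.1(a) and maximality, W ∈ 𝒱′. This proves the claim.

By the claim, the invertible matrix M is a direct sum of isomorphisms ℝ^α → ℝ^{α′} between flat blocks. This completes the proof of Theorem A. ∎

## 5. Continuum many boundaries

### The group

Let F = F(a,b,c,d) and P = F × ℤ⁵. Consider the subgroups C₁ = F and C₂ = ⟨c,d⟩ of P.

Let Γ₁ and Γ₂ be fundamental groups of closed hyperbolic 3–manifolds. Embed C_i in Γ_i as a malnormal quasiconvex subgroup. This is possible because Γ_i contains a malnormal quasiconvex free group of rank two [K], which in turn contains malnormal subgroups of every finite rank. Put

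G = Γ₁ ∗_{C₁} P ∗_{C₂} Γ₂.

The vertex groups are torsion-free and one-ended, and the edge groups are infinite. So G is torsion-free and one-ended. Each Γ_i is hyperbolic relative to C_i [Bo, Theorem 7.11]. Hence G is hyperbolic relative to P [D, Theorem 0.1].

Let Ĝ be the coned-off Cayley graph, X = ∂Ĝ ⊔ G/P the Bowditch boundary, and ω ∈ X the point fixed by P. We use the following standard facts.

**(B1)** [Bo] The space X is compact and metrizable. A sequence converges in X to a point of ∂Ĝ exactly when it does so in Ĝ ∪ ∂Ĝ, where cosets are viewed as cone points.

**(B2)** [Bo] The group P acts properly and cocompactly on X ∖ {ω}. Let 𝔭(x) ∈ P be the last vertex before ω on a geodesic from x to ω. By bounded coset penetration, 𝔭 is coarsely P–equivariant, and every point of X ∖ {ω} has a neighbourhood whose image has uniformly bounded diameter. Hence x_n → ω exactly when 𝔭(x_n) leaves every finite set.

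**(B3)** [D, §2] Let 𝒯 be the Bass–Serre tree. Then X is a tree of spaces X_w, one for each Γ–vertex w, compactified by ∂𝒯 with its usual topology. Each X_w is a Bowditch boundary of (Γ_i,C_i), that is, S² with each translate of the Cantor set ∂C_i collapsed to a point [Tr]. The X_w are glued at these points, which correspond to the P–vertices. For an edge e at the vertex of P, the part Ω_e of X ∖ {ω} beyond e is open, and the sets X_w ∖ {ω} in it have dense union.

We draw two consequences.

First, each Ω_e is connected. Its first piece is a continuous image of the complement of a Cantor set in S². The later pieces are connected, and they are attached successively at points other than ω.

Second,

dim ∂Ĝ ≤ 3. (5.1)

Indeed, ∂Ĝ is the union of the zero-dimensional set ∂𝒯 and countably many relatively closed sets X_w ∩ ∂Ĝ, each of which embeds in S². So (5.1) follows from the countable sum theorem and the inequality dim(A ∪ A′) ≤ dim A + dim A′ + 1 [E1, §1.5].

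### The structures

In ℝ² ⊂ ℝ⁵, put v_k = (cos(1/k), sin(1/k)) for k ∈ ℕ = {1,2,…}, and put v_∞ = (1,0). For I ⊂ ℕ, let

K(I) = conv{±v_k : k ∈ I ∪ {∞}}.

For ε ∈ {0,1}^ℕ, let

I_ε = {3j : j ≥ 1} ∪ {3j+1 : ε_j = 1}.

**Lemma 5.1.** *The homeomorphism type of the pair (K(ℕ), K(I_ε)) determines ε.*

*Proof.* The set K(ℕ) is a disc. So the pair determines its boundary circle together with the closed subset A = ∂K(ℕ) ∩ K(I_ε).

The components of A are the points ±v_∞ and the sets ±D_j. Here D_j is the point v_{3j} if ε_j = 0, and the segment [v_{3j}, v_{3j+1}] if ε_j = 1. The points ±v_∞ are the only components that are not open in A.

These two points cut the circle into two arcs. Along each arc, the remaining components occur in the order j = 1,2,…, and they accumulate at exactly one end. Reading off which are points and which are segments recovers ε. ∎

Fix ε. For a generator s of F and k ≥ 1, put u(s,k) = v_k if s ∈ {a,b} or k ∈ I_ε. Otherwise put u(s,k) = v_∞. For a reduced word w = s₁^{k₁}⋯s_r^{k_r}, with consecutive generators distinct, define

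φ(w) = Σ_j k_j u(s_j,|k_j|) ∈ ℝ⁵.

We have k‖v_k − v_∞‖₂ ≤ 1. So φ is a homomorphism plus a sum, over syllables, of bounded odd functions of the exponents. Such a sum is a quasimorphism, as observed by Rolli [R]: in a product, cancelling syllables contribute zero, and at most one pair of syllables merges. Hence

β(w,z) = z + φ(w)

is a quasimorphism P → ℝ⁵.

By [ABO, Lemma 4.15], each coordinate β_j gives a Cayley graph L_j of P on which β_j is a quasi-isometry to ℝ. A roughly isometric coordinate b on L_j is a quasimorphism, and it is bounded wherever β_j is bounded.

Let t be the j-th generator of ℤ⁵, and write x = t^n y with n = ⌊β_j(x)⌋. Then β_j(y) ∈ [0,1), so b(x) = λβ_j(x) + O(1) for a constant λ ≠ 0. After rescaling L_j, its metric is therefore |β_j(x) − β_j(y)| + O(1).

Let Y be the product of the Cayley tree of F with ℝ⁵. The map (w,z) ↦ (w,β(w,z)) is a quasi-isometry P → Y. So the tree and L₁,…,L₅ define a product HHG structure on P. Its domains are the nonempty subsets of the set of six factors, and the non-singletons are assigned points.

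Its boundary is the join ∂P = ∂F ∗ S⁴, which is the visual boundary of Y. We identify ∂P ∖ S⁴ with ∂F × ℝ⁵, so that

(w_n,z_n) → (ξ,s) if and only if w_n → ξ and β(w_n,z_n)/|w_n| → s.

In these coordinates, P acts only on the first factor.

**Lemma 5.2.** *The limit set of C₁ in ∂P is ∂C₁ × K(ℕ). The limit set of C₂ is ∂C₂ × K(I_ε).*

*Proof.* For nontrivial w ∈ C_i, the vector φ(w)/|w| is a convex combination of the vectors defining the stated convex set. This gives one inclusion.

Conversely, let w be a concatenation of words a^k b^k with k ≠ 0. Then w^n → (w⁺, φ(w)/|w|). The ratios obtained include every rational convex combination of the vectors ±v_k, so they are dense in K(ℕ). The limit set is closed and C₁–invariant, and C₁ acts minimally on ∂C₁. This gives the other inclusion.

For C₂, use the words c^k d^k with |k| ∈ I_ε. ∎

By [BHS, Theorem 9.1], the structure on P extends to an HHG structure 𝔖_ε on G. Its top space is Ĝ, and it has one copy of the structure of P for each coset gP. Domains in different cosets are transverse, and projections factor through the projections to the cosets. The product regions of product domains are coarsely the cosets of P, so they are cobounded.

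The boundary is

Z = Z_ε = ∂Ĝ ⊔ ⊔_{gP} g∂P.

Let κ: Z → X collapse each g∂P to gω. Conditions (R) and (N) now say the following, together with their G–translates.

- For ξ ∈ ∂Ĝ, we have z_n → ξ exactly when κz_n → ξ.
- Within ∂P, convergence is convergence in the join.
- For z_n ∉ ∂P and p ∈ ∂P, we have z_n → p exactly when 𝔭(κz_n) → p in P ∪ ∂P.

**Lemma 5.3.** *The map κ is continuous, and Z is compact and metrizable.*

*Proof.* Continuity follows from this description and (B2).

Given a sequence in Z, pass to a subsequence with κz_n → x. If x ∈ ∂Ĝ, then z_n → x. Otherwise translate so that x = ω. Either infinitely many z_n lie in the compact set ∂P, or 𝔭(κz_n) leaves every finite set and subconverges to a point of ∂P. So Z is sequentially compact.

View 𝔭 as a map to Y. By (B2), a partition of unity and barycentres in the CAT(0) space Y give a continuous map θ: X ∖ {ω} → Y at bounded distance from 𝔭. Define Θ: Z → Y ∪ ∂P to be θκ off ∂P and the identity on ∂P. It is continuous by the description of convergence.

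The maps κ and Θ∘g, for g ∈ G, separate points. So they define a continuous injection of Z into a compact metrizable space. By sequential compactness, closed sets have compact images. The injection is therefore an embedding with compact image. ∎

### Recovering ε from the topology

**Lemma 5.4.** *Two points of Z lie in a common translate of ∂P if and only if they lie on a common embedded 5–sphere.*

*Proof.* Any two points of ∂P lie in {ξ,η} ∗ S⁴ ≅ S⁵ for some distinct ξ,η ∈ ∂F.

Conversely, let Σ ⊂ Z be a 5–sphere. By (5.1), Σ ∩ ∂Ĝ has dimension at most 3. Mazurkiewicz's theorem says that, in the complement of a subset of Sⁿ of dimension at most n − 2, any two points lie in a continuum [E1, §1.8]. So any two points of Σ ∖ ∂Ĝ lie in a continuum covered by the sets g∂P.

These sets are closed, disjoint and countable in number. Sierpiński's theorem says that a continuum has no nontrivial countable partition into closed sets [E2, Theorem 6.1.27]. Hence Σ ∖ ∂Ĝ lies in a single g∂P. It is dense in Σ, so Σ ⊂ g∂P. ∎

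**Lemma 5.5.** *The frontiers of the components of Z ∖ ∂P are exactly the sets ∂F × K(ℕ) and w∂C₂ × K(I_ε), for w ∈ F.*

*Proof.* The map κ is closed and has connected fibres. So the open sets κ^{-1}(Ω_e) are connected, and they are the components of Z ∖ ∂P.

Every edge at the vertex of P is a P–translate of one of two edges e₁ and e₂, whose stabilizers are C₁ and C₂. The sets Ω_e form an open partition of X ∖ {ω}. So a compact subset meets only finitely many of them, each in a compact set. By (B2), C_i therefore acts cocompactly on Ω_{e_i}.

Consequently 𝔭(Ω_{e_i}) is at finite Hausdorff distance from C_i. By the description of convergence, the frontier of κ^{-1}(Ω_{e_i}) is the limit set of C_i in ∂P. Now apply Lemma 5.2 and translate by P. ∎

*Proof of Theorem B.* Let f: Z_ε → Z_{ε′} be any homeomorphism. By Lemma 5.4, after composing with an element of G, we may assume that f maps ∂P onto ∂P. Then f matches the frontiers in Lemma 5.5, and hence their connected components.

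These components have the form {ξ} × K(ℕ) or {ξ} × K(I_ε). Proper inclusions between them exist, and every such inclusion has the form

{ξ} × K(I_ε) ⊊ {ξ} × K(ℕ).

So f induces a homeomorphism of pairs (K(ℕ),K(I_ε)) → (K(ℕ),K(I_{ε′})). Lemma 5.1 gives ε = ε′. ∎
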